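\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\noise}{\boldsymbol{\varepsilon}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of the sparsity of LASSO minimizers]{A short proof of the sparsity\\ of LASSO minimizers}
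\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foucart, Tadmor and Zhong proved that, under the Restricted Isometry Property (RIP), the LASSO minimizer associated with $k$-sparse data has $O(k)$ non-zero entries, and they bounded its $\ell_2$- and $\ell_1$-errors. We give a short self-contained proof of their theorem. We minimize the LASSO functional with a cap on the size of the support, so that the RIP applies directly to the error. Expanding one square then shows that the cap is not reached. The proof uses no null space property, no decomposition into sparse blocks and no continuation in the LASSO parameter. It also yields smaller constants and uniqueness of the minimizer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Regularization by the $\ell_1$-norm became a standard tool in the 1990s, through Tibshirani's LASSO \cite{Tib} and the Basis Pursuit of Chen, Donoho and Saunders \cite{CDS}. A decade later, Cand\`es, Romberg and Tao \cite{CRT} and Donoho \cite{Don} showed that it recovers sparse vectors from few linear observations. In its unconstrained form, the method returns a minimizer $\bx_\lambda$ of\footnote{We write $|\bx|_p$ for the $\ell_p$-norm, $|\bx|_0$ for the number of non-zero entries, and $|\cT|$ for the size of a set $\cT$. A subscript $\cT$ selects the entries of a vector, or the columns of a matrix, indexed by $\cT$.}
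\begin{equation}\label{eq:lasso}
F(\bx):=\lambda|\bx|_1+\frac12|\by-A\bx|_2^2,\qquad \bx\in\R^N,\quad A\in\R^{m\times N},\quad \lambda>0 .
\end{equation}
Foucart, Tadmor and Zhong \cite{FTZ} proved that $\bx_\lambda$ is as sparse as the data behind $\by$, up to an explicit factor, and they deduced explicit error bounds. Our purpose is to give a simpler proof of their result.

\subsection{Statement of main results}

The setting is that of \cite{FTZ}. The columns of $A$ have unit $\ell_2$-norm, and an unknown $\bx_*\in\R^N$ is observed through $\by=A\bx_*+\noise$. Fix $1\leq k\leq N$. Let $\cK$ index $k$ entries of $\bx_*$ of largest magnitude, and let $\bx_*(k)$ equal $\bx_*$ on $\cK$ and vanish elsewhere. Since the columns are normalized,
\begin{equation}\label{eq:mu}
|\by-A\bx_*(k)|_2\leq\mu,\qquad \mu:=|\bx_*-\bx_*(k)|_1+|\noise|_2 .
\end{equation}
We say that $A$ has the Restricted Isometry Property (RIP) of order $t\in\mathbb{N}$ with constant $\delta$ if
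\begin{equation}\label{eq:rip}
(1-\delta)|\bu|_2^2\leq|A\bu|_2^2\leq(1+\delta)|\bu|_2^2\qquad\text{whenever }|\bu|_0\leq t .
\end{equation}
The least such $\delta$ is denoted by $\delta_t$.

\begin{theorem}[{\bf Main result}]\label{thm:main}
Let $\lambda>0$ and $0\leq\delta<1$, and set
\[
M:=(1+\delta)\Big(\frac{k}{1-\delta}+\frac{\mu^2}{\lambda^2}\Big),\qquad
R:=\frac{\sqrt{k}\lambda}{\sqrt{1-\delta}}+\mu .
\]
Assume that \eqref{eq:rip} holds for some integer $t>M$. Then \eqref{eq:lasso} has a unique minimizer $\bx_\lambda$, and the following bounds hold with $s_\lambda:=|\bx_\lambda|_0$.
\begin{enumerate}[\rm(i)]
\item {\bf (Sparsity)}.
\[
s_\lambda\leq|\cK\cup\supp(\bx_\lambda)|\leq M\leq(1+\delta)\frac{R^2}{\lambda^2}.
\]
\item {\bf ($\ell_2$-error bound)}.
\[
\frac{1}{\sqrt{1+\delta}}\Big(\frac{\sqrt{s_\lambda}\lambda}{\sqrt{1+\delta}}-\mu\Big)\leq|\bx_\lambda-\bx_*(k)|_2\leq\frac{R}{\sqrt{1-\delta}}.
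\]
\item {\bf ($\ell_1$-error bound)}.
\[
|\bx_\lambda-\bx_*(k)|_1\leq\frac{\sqrt{1+\delta}}{\sqrt{1-\delta}}\,\frac{R^2}{\lambda}.
\]
\end{enumerate}
\end{theorem}

The main theorem of \cite{FTZ} follows by comparing constants. It is expressed in terms of
\[
\beta_\delta:=\frac{\sqrt{1+\delta}}{\sqrt{1-\delta^2}-\delta/4},\qquad \delta<\frac{4}{\sqrt{17}}.
\]
The restriction on $\delta$, implicit in \cite{FTZ}, says only that the denominator is positive.

\begin{corollary}[{\bf Theorem 1.1 of \cite{FTZ}}]\label{cor:ftz}
Assume that $\delta>\delta_t$, where
\[
t=\big\lfloor(1+\delta)(\beta_\delta+\theta)^2k\big\rfloor+1,\qquad \theta:=\frac{2\mu}{\sqrt{k}\lambda}.
\]
Then
\begin{gather*}
s_\lambda<(1+\delta)\Big(\beta_\delta\sqrt{k}+\frac{2\mu}{\lambda}\Big)^2,\\
\frac{1}{\sqrt{1+\delta}}\Big(\frac{\sqrt{s_\lambda}\lambda}{\sqrt{1+\delta}}-\mu\Big)\leq|\bx_\lambda-\bx_*(k)|_2\leq\frac{\beta_\delta\sqrt{k}\lambda+3\mu}{\sqrt{1-\delta}},\\
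|\bx_\lambda-\bx_*(k)|_1<\frac{\sqrt{1+\delta}}{\sqrt{1-\delta}}\,\frac1\lambda\Big(\big(\beta_\delta+\tfrac12\big)\sqrt{k}\lambda+2\mu\Big)^2 .
\end{gather*}
\end{corollary}

\begin{proof}
Since $\delta>0$, we have $\beta_\delta>1/\sqrt{1-\delta}$, so $R<\beta_\delta\sqrt{k}\lambda+\mu$. Hence $M\leq(1+\delta)R^2/\lambda^2<t$ and Theorem \ref{thm:main} applies. Now insert the same bound on $R$ into (i)--(iii).
\end{proof}

We end the introduction by comparing the proof with earlier ones. The difficulty is a circularity. The RIP controls the error $\bx_\lambda-\bx_*(k)$ only if that error is sparse, and its sparsity is what has to be shown. We know of two established ways around this.

The first is to extend the RIP to an inequality for non-sparse vectors. The proof in \cite{FTZ} quotes the robust null space property of \cite[Theorem 6.13]{FR}, which is the source of $\beta_\delta$. That theorem is proved by sorting a vector, cutting it into sparse blocks, and estimating the blocks by restricted orthogonality and a refined $\ell_2/\ell_1$ inequality. Foucart's extension to other LASSO-type problems \cite{Fou} uses a lighter block argument, and for exactly observed sparse data it gives $s_\lambda\leq4\frac{1+\delta}{1-\delta}k$. Blocks also enter McRae's rank bound for the matrix LASSO \cite{McR}. In \cite[Theorem 3]{BC}, control of non-sparse vectors is assumed through a restricted eigenvalue condition.

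The second way, due to C.-H.~Zhang and Huang \cite{ZH} and refined in \cite{Zh} and \cite[\S7.1]{BZ}, is the closest to ours. There one estimates, by means of inverse Gram matrices, the size of a set lying between the support and the set of saturated optimality conditions, provided that set is not too large. The proviso is then removed by following the minimizer continuously as $\lambda$ decreases. The assumptions on the noise in these works differ from \eqref{eq:mu}.

Here we break the circularity by \emph{imposing} the sparsity as a constraint and checking that the constraint is slack. The check is a single inequality, \eqref{eq:square} below, estimated one coordinate at a time. No external theorem is needed. The RIP is used only at order $t$, whereas the proof in \cite{FTZ} also calls on it at order $2k$ and, for the error bounds, at an order above $t$. The standing restrictions $\theta\leq1$ and $\lambda<|A^\top\by|_\infty$ of \cite{FTZ} are not needed either.

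Several ingredients are borrowed. Counting coordinates by \eqref{eq:adjoint} is done in \cite{BC,FTZ}, and the intermediate set $\cT$ in Lemma \ref{lem:count} is modeled on \cite{ZH}. Solving a restricted problem and then verifying global optimality is the primal--dual witness method \cite{Wai}, in which the support is prescribed in advance. The principle that a minimizer below its cap is a global one is familiar from low-rank optimization \cite{JBAS}. The LASSO with a sparsity cap is studied as an estimator in its own right by R.~Y.~Zhang \cite{RYZ}, who bounds its error under sharp RIP thresholds. Our contribution is to combine a cap with \eqref{eq:square} to prove sparsity; we have not seen this argument elsewhere.

\section{Optimality and restricted isometry}\label{sec:prelim}

With a vector $\bx\in\R^N$ we associate its residual, the correlations of that residual with the columns of $A$, and its error:
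\[
\br:=\by-A\bx,\qquad \bg:=A^\top\br,\qquad \bh:=\bx-\bx_*(k).
\]
In this notation \eqref{eq:mu} reads $|\br+A\bh|_2\leq\mu$. The facts in this section are standard.

\smallskip\noindent
{\bf Optimality in each coordinate}. Adding $\tau$ to $x_i$ changes $F$ by $\lambda(|x_i+\tau|-|x_i|)-\tau g_i+\tau^2/2$. If no such change decreases $F$, then letting $\tau\to0^\pm$ gives
\begin{equation}\label{eq:opt}
|g_i|\leq\lambda\quad\text{and}\quad g_ix_i=\lambda|x_i| .
\end{equation}
If \eqref{eq:opt} holds for every $i$, then $\bx$ minimizes $F$. Indeed, for all $\bu\in\R^N$,
\begin{equation}\label{eq:gap}
F(\bu)-F(\bx)=\frac12|A(\bu-\bx)|_2^2+\sum_{i=1}^N\big(\lambda|u_i|-g_iu_i\big),
\end{equation}
and every term on the right is non-negative.

\smallskip\noindent
{\bf The transposed RIP}. If $|\cT|\leq t$, then $A_\cT$ has operator norm at most $\sqrt{1+\delta}$ by \eqref{eq:rip}, and so does its transpose. Therefore
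\begin{equation}\label{eq:adjoint}
\sum_{i\in\cT}g_i^2\leq(1+\delta)|\br|_2^2,\qquad|\cT|\leq t .
\end{equation}

\section{On the sparsity of the capped and unconstrained minimizers}\label{sec:sparsity}

Assume the hypotheses of Theorem \ref{thm:main}. From now on, $\bx$ denotes a solution of the \emph{capped} problem
\begin{equation}\label{eq:cap}
\text{minimize }F(\bx)\quad\text{subject to}\quad|\cK\cup\supp(\bx)|\leq t .
\end{equation}
A solution exists because $F$ is continuous and coercive, and the admissible set is a finite union of subspaces, non-empty since $t>M\geq k$. Put
\[
\cS:=\cK\cup\supp(\bx),\qquad \cE:=\cK\cup\{i:|g_i|\geq\lambda\}.
\]
The error $\bh$ is supported in $\cS$. Changing a coordinate $i\in\cS$ respects the cap, so \eqref{eq:opt} holds for all $i\in\cS$. In particular $\cS\subset\cE$. Since $h_i=x_i$ outside $\cK$, we also have
\begin{equation}\label{eq:signs}
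|g_i|\leq\lambda\quad\text{for }i\in\cK,\qquad\quad g_ih_i\geq0\quad\text{for }i\notin\cK .
\end{equation}

\begin{lemma}[{\bf The cap is not reached}]\label{lem:count}
We have $|\cS|\leq|\cE|\leq M<t$.
\end{lemma}

\begin{proof}
Choose $\cT$ with $\cS\subset\cT\subset\cE$ and $|\cT|=\min\{t,|\cE|\}$. By \eqref{eq:adjoint} and the RIP for $\bh$,
\begin{equation}\label{eq:square}
\begin{split}
\mu^2\geq|\br+A\bh|_2^2&=|\br|_2^2+2\langle\bg,\bh\rangle+|A\bh|_2^2\\
&\geq\sum_{i\in\cT}\Big(\frac{g_i^2}{1+\delta}+2g_ih_i+(1-\delta)h_i^2\Big).
\end{split}
\end{equation}
For $i\in\cT\setminus\cK$ we have $|g_i|\geq\lambda$ and $g_ih_i\geq0$, so the summand is at least $\lambda^2/(1+\delta)$. For $i\in\cK$, minimizing over $h_i$ and then using $|g_i|\leq\lambda$ shows that the summand is at least
\[
-\Big(\frac1{1-\delta}-\frac1{1+\delta}\Big)g_i^2\geq\frac{\lambda^2}{1+\delta}-\frac{\lambda^2}{1-\delta}.
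\]
Adding up, we obtain
\[
\mu^2\geq\frac{\lambda^2|\cT|}{1+\delta}-\frac{\lambda^2k}{1-\delta},\qquad\text{that is,}\qquad \min\{t,|\cE|\}=|\cT|\leq M .
\]
Since $M<t$, this means $|\cE|\leq M$.
\end{proof}

\subsection{The sparsity bound}

Because $|\cS|<t$, changing \emph{any} single coordinate of $\bx$ respects the cap. Thus \eqref{eq:opt} holds for every $i$, and $\bx$ minimizes $F$ over $\R^N$. If $\bu$ is any minimizer, then all terms in \eqref{eq:gap} vanish, so $A(\bu-\bx)=0$ and $\bu-\bx$ is supported in $\cE$. As $|\cE|<t$, the RIP gives $\bu=\bx$. Hence $\bx_\lambda=\bx$ is the unique minimizer, and Lemma \ref{lem:count} gives part (i) of Theorem \ref{thm:main}. The last inequality in (i) is just $a^2+b^2\leq(a+b)^2$ for $a,b\geq0$.

For illustration, take $\theta=0.1$, as in \cite{FTZ}. Then $\delta=0.7$ gives $s_\lambda<5.7k$ and $\delta=0.4$ gives $s_\lambda<2.4k$. The corresponding bounds in \cite{FTZ} are $11k$ and $4k$.

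\begin{remark}[{\bf Exactly observed sparse data}]
The following refinement is not needed for Theorem \ref{thm:main}. If $\mu=0$, then $(\bg+\bh)_\cT=(I-A_\cT^\top A_\cT)\bh_\cT$ has $\ell_2$-norm at most $\delta|\bh|_2$. We may therefore replace \eqref{eq:square} by
\[
0\geq\sum_{i\in\cT}\big(g_i^2+2g_ih_i+(1-\delta^2)h_i^2\big)\geq\lambda^2|\cT|-\frac{\lambda^2k}{1-\delta^2},
\]
where the summands are estimated as before. So for $\mu=0$, Theorem \ref{thm:main} holds with $M=k/(1-\delta^2)$, and $\delta=0.7$ gives $s_\lambda<2k$. For comparison, the bound of \cite[\S7.1]{BZ} amounts to $k/(1-\delta)$ in this case. The hypothesis $t>M$ now reads $\delta<\sqrt{1-k/t}$, which is the condition of Cai and Zhang \cite{CZ} for exact recovery by Basis Pursuit.
\end{remark}

\section{Error bounds}\label{sec:error}

We now know that $\bh=\bx_\lambda-\bx_*(k)$ has at most $M<t$ non-zero entries, and the remaining steps are routine. The $\ell_2$ upper bound is a variant of the computation in \cite[\S3]{ZH}. The other two bounds are obtained as in \cite[\S4]{FTZ}.

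\subsection{\texorpdfstring{$\ell_2$}{l2}-error bounds}

By \eqref{eq:signs}, $-\langle\bg,\bh\rangle\leq\lambda|\bh_\cK|_1\leq\sqrt{k}\lambda|\bh|_2$. Together with the RIP, this gives
\[
|A\bh|_2^2=\langle\br+A\bh,A\bh\rangle-\langle\bg,\bh\rangle\leq\mu|A\bh|_2+\sqrt{k}\lambda|\bh|_2\leq R\,|A\bh|_2 .
\]
Hence $\sqrt{1-\delta}\,|\bh|_2\leq|A\bh|_2\leq R$, which is the upper bound in (ii). Next, $|g_i|=\lambda$ on $\supp(\bx_\lambda)$ by \eqref{eq:opt}. Applying \eqref{eq:adjoint} to this set, we get
\[
\frac{\sqrt{s_\lambda}\lambda}{\sqrt{1+\delta}}\leq|\br|_2\leq\mu+|A\bh|_2\leq\mu+\sqrt{1+\delta}\,|\bh|_2 ,
\]
which is the lower bound in (ii).

\subsection{\texorpdfstring{$\ell_1$}{l1}-error bound}

By the Cauchy--Schwarz inequality, (i) and (ii),
\[
|\bh|_1\leq\sqrt{M}\,|\bh|_2\leq\frac{\sqrt{1+\delta}\,R}{\lambda}\cdot\frac{R}{\sqrt{1-\delta}} .
\]
This is (iii), and the proof of Theorem \ref{thm:main} is complete. \qed

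\end{document}
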